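\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\T}[1]{\ensuremath{\mathsf{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cyclic orbifold constructions]{All cyclic orbifold constructions among the holomorphic vertex operator algebras of Schellekens' list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $70$ holomorphic vertex operator algebras of central charge $24$ with non-zero weight one space. We determine which of them can be obtained from which by a single cyclic orbifold construction, of any order, and when the automorphism can be chosen to be inner. The main step attaches a conjugacy class of the Conway group to every outer automorphism of such an algebra.
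\end{abstract}
\maketitle

\section{Introduction}

Orbifold constructions were the main tool for realizing Schellekens' list \cite{Sc93} of holomorphic vertex operator algebras (VOAs) of central charge $24$. Lam and Shimakura \cite{LS16} used inner automorphisms of order $2$ to carry out the five constructions
\begin{equation}\label{Eq:LS}
\begin{gathered}
E_{6,3}G_{2,1}^3\to D_{7,3}A_{3,1}G_{2,1}\to E_{7,3}A_{5,1}\to A_{8,3}A_{2,1}^2,\\
C_{5,3}G_{2,2}A_{1,1}\to A_{5,6}C_{2,3}A_{1,2},\qquad A_{4,5}^2\to D_{6,5}A_{1,1}^2,
\end{gathered}
\end{equation}
the last two under an existence assumption. It is now known that there are exactly $70$ such VOAs $V$ with $V_1\ne0$ and that each is determined by the Lie algebra $V_1$ (see \cite{BLS23}). H\"ohn \cite{Ho17} divided them into eleven genera $\T A,\dots,\T K$.

Several families of constructions have been found since. Each of the $70$ VOAs is a cyclic orbifold of the Leech lattice VOA \cite{MS23}, and the reverse automorphism can be chosen to be inner \cite{ELMS21}. H\"ohn and M\"oller gave $226$ constructions from the Niemeier lattice VOAs \cite{HM22} and classified the orbifolds of order $2$ \cite{HM23}. M\"oller and Rayhaun studied inner orbifolds of prime order \cite[\S8]{MR24b}. To our knowledge, it has not been determined which pairs are related when the order is arbitrary, even for inner automorphisms.

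In this article we answer this question. We name fifteen Frame shapes of the isometry group of the Leech lattice $\Lambda$:
\begin{gather*}
\T A=1^{24},\quad \T B=1^82^8,\quad \T C=1^63^6,\quad \T D=2^{12},\quad \T E=1^42^24^4,\\
\T F=1^45^4,\quad \T G=1^22^23^26^2,\quad \T H=1^37^3,\quad \T I=1^22^14^18^2,\quad \T J=2^36^3,\\
\T K=2^210^2,\quad \T O=2^44^4,\quad \T X=3^8,\quad \T Y=4^6,\quad \T Z=6^4.
\end{gather*}
Table \ref{T:main} assigns a word in these letters to each of the $70$ VOAs. The first letter of the word is the genus.

\begin{theorem}\label{Thm:main}
Let $V$ and $W$ be non-isomorphic strongly regular holomorphic VOAs of central charge $24$ with $V_1\neq0$ and $W_1\neq0$.
\begin{enumerate}[{\rm(1)}]
\item $W$ is the orbifold of $V$ by an inner automorphism of finite order if and only if the first letter of $V$ occurs in the word of $W$. There are exactly $1691$ such ordered pairs.
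\item $W$ is the orbifold of $V$ by some automorphism of finite order if and only if the words of $V$ and $W$ have a common letter. This holds for exactly $1346$ of the $2415$ unordered pairs.
\end{enumerate}
\end{theorem}

{\small
\begin{longtable}{|p{4.3cm}|l||p{4.1cm}|l|}
\caption{The words of the $70$ VOAs}\label{T:main}\\ \hline
$V_1$&Word&$V_1$&Word\\ \hline\hline
$U(1)^{24}$&all letters&$A_{9,2}A_{4,1}B_{3,1}$, $C_{6,1}^2B_{4,1}$&\T{BE}\\
$A_{1,1}^{24}$&all but \T J&$E_{7,2}B_{5,1}F_{4,1}$&\T B\\
$A_{2,1}^{12}$&all but \T H&$C_{10,1}B_{6,1}$, $E_{8,2}B_{8,1}$&\T B\\
$A_{3,1}^8$&\T{ABCDEGHJOY}&$A_{2,3}^6$&\T{CGJXZ}\\
$A_{4,1}^6$&\T{ABDEFKXYZ}&$A_{5,3}D_{4,3}A_{1,1}^3$, $E_{6,3}G_{2,1}^3$&\T{CGX}\\
$D_{4,1}^6$&\T{ABCDEFGOXZ}&$A_{8,3}A_{2,1}^2$&\T{CJ}\\
$A_{5,1}^4D_{4,1}$&\T{ABCEGI}&$D_{7,3}A_{3,1}G_{2,1}$, $E_{7,3}A_{5,1}$&\T C\\
$A_{6,1}^4$&\T{ACDJY}&$A_{1,4}^{12}$&\T{DJKOYZ}\\
$A_{7,1}^2D_{5,1}^2$&\T{ABO}&$B_{2,2}^6$&\T{DKOYZ}\\
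$A_{8,1}^3$&\T{ABDXZ}&$B_{3,2}^4$&\T{DJY}\\
$D_{6,1}^4$&\T{ABCDY}&$B_{4,2}^3$&\T{DOZ}\\
$A_{9,1}^2D_{6,1}$&\T{ABE}&$B_{6,2}^2$&\T{DY}\\
$E_{6,1}^4$&\T{ABCGO}&$B_{12,2}$&\T D\\
$A_{12,1}^2$&\T{ADY}&$D_{4,4}A_{2,2}^4$&\T{DJOY}\\
$D_{8,1}^3$, $E_{8,1}^3$&\T{ABX}&$C_{4,2}A_{4,2}^2$&\T{DOY}\\
$A_{11,1}D_{7,1}E_{6,1}$, $A_{15,1}D_{9,1}$&\T{AB}&$A_{8,2}F_{4,2}$&\T{DO}\\
$D_{10,1}E_{7,1}^2$, $A_{17,1}E_{7,1}$&\T{AB}&$A_{3,4}^3A_{1,2}$&\T{EIOY}\\
$D_{12,1}^2$, $A_{24,1}$&\T{AD}&$A_{7,4}A_{1,1}^3$&\T{EI}\\
$D_{16,1}E_{8,1}$, $D_{24,1}$&\T A&$D_{5,4}C_{3,2}A_{1,1}^2$&\T{EO}\\
$A_{1,2}^{16}$, $A_{3,2}^4A_{1,1}^4$&\T{BDEGIJOY}&$E_{6,4}C_{2,1}A_{2,1}$, $C_{7,2}A_{3,1}$&\T E\\
$D_{4,2}^2C_{2,1}^4$&\T{BDEGJOY}&$A_{4,5}^2$&\T{FK}\\
$A_{5,2}^2C_{2,1}A_{2,1}^2$&\T{BDEI}&$D_{6,5}A_{1,1}^2$&\T F\\
$D_{5,2}^2A_{3,1}^2$&\T{BDEY}&$A_{5,6}C_{2,3}A_{1,2}$&\T{GJ}\\
$A_{7,2}C_{3,1}^2A_{3,1}$&\T{BDE}&$C_{5,3}G_{2,2}A_{1,1}$&\T G\\
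$C_{4,1}^4$&\T{BDGO}&$A_{6,7}$&\T H\\
$D_{6,2}C_{4,1}B_{3,1}^2$&\T{BD}&$D_{5,8}A_{1,2}$&\T I\\
$E_{6,2}C_{5,1}A_{5,1}$&\T{BD}&$D_{4,12}A_{2,6}$&\T{JZ}\\
$D_{8,2}B_{4,1}^2$, $D_{9,2}A_{7,1}$&\T{BD}&$F_{4,6}A_{2,2}$&\T J\\
$C_{8,1}F_{4,1}^2$&\T{BD}&$C_{4,10}$&\T K\\ \hline
\end{longtable}}

The pairs in \eqref{Eq:LS} are five of the $1691$ pairs in (1), and the theorem shows which other starting points exist. For example, $D_{6,5}A_{1,1}^2$ is an inner orbifold of $A_{4,5}^2$ and of no other VOA, whereas $A_{8,3}A_{2,1}^2$ is an inner orbifold of exactly seven others. The letters $\T O,\T X,\T Y,\T Z$ give constructions that no genus accounts for. Thus $E_{6,3}G_{2,1}^3$ is a cyclic orbifold of the lattice VOA of $E_8^3$, and $D_{4,12}A_{2,6}$ is one of the lattice VOA with roots $A_8^3$.

The proof rests on the following theorem, whose proof does not use Schellekens' list.

\begin{theorem}\label{Thm:Leech}
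Let $V$ be a strongly regular holomorphic VOA of central charge $24$, and let $\sigma\in\Aut V$ have finite order with $V_1^\sigma\ne0$.
\begin{enumerate}[{\rm(1)}]
\item There are elements of finite order $g\in\sigma\Inn V$ and $g'\in\Aut V_\Lambda$ with $V^g\cong V_\Lambda^{g'}$.
\item The commutant in $V^\sigma$ of a Cartan subalgebra of $V_1^\sigma$ is isomorphic to $V_{\Lambda_\mu}^{\hat\mu}$. Here $\mu\in O(\Lambda)$ is the image of $g'$, and $\Lambda_\mu$ is its coinvariant lattice.
\end{enumerate}
\end{theorem}

For inner $\sigma$ this is known \cite{Ho17,ELMS21}. A version of (2) for involutions was obtained by enumeration in \cite{HM23}. For Theorem \ref{Thm:main} we use the classification of the $70$ VOAs and their outer automorphism groups from \cite{BLS23}. We do not determine the least order that relates a given pair.

\medskip
We now describe the method. To $(V,\sigma)$ we attach a Lorentzian lattice whose primitive isotropic vectors give holomorphic VOAs, any two of which are cyclic orbifolds of each other. This imitates the description of the Niemeier lattices inside $II_{25,1}$ \cite{Bo85}. For $\sigma=1$ the lattice appears in \cite{Ho17,Mor21,MR24a}, and the pairs within one genus follow quickly from those works. The gluing of twisted sectors to a hyperbolic plane is used in generalized moonshine \cite{Ca12}.

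Next we show that one isotropic vector gives $V_\Lambda$. As in \cite{ELMS21}, we combine a dimension formula with Kac's very strange formula. We need the former for automorphisms of non-zero type, so we extend the formulas of \cite{Mo94,LS16,MS23} to that case. Finally, we identify the resulting element of $O(\Lambda)$ from the action of $\sigma$ on the Dynkin diagram of $V_1$.

Section 2 collects the results that we quote. Section 3 constructs the Lorentzian lattices, and Section 4 proves Theorem \ref{Thm:Leech}. Section 5 introduces the invariants, Section 6 computes Table \ref{T:main}, and Section 7 proves Theorem \ref{Thm:main}.

\begin{center}
{\bf Notations}

{\small
\begin{tabular}{ll}
$e(x)$, $\sigma_h$& $\exp(2\pi\sqrt{-1}x)$, and the inner automorphism $e(h_{(0)})$.\\
$\langle\cdot|\cdot\rangle$& the form on $V_1$ with $a_{(1)}b=\langle a|b\rangle\mathbf 1$, or the form of a lattice.\\
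$L(k)$, $\langle a_1,\dots,a_r\rangle$& $L$ with its form multiplied by $k$; a diagonal form.\\
level of $L$& the least $N>0$ with $N\langle\gamma|\gamma\rangle\in2\Z$ for all $\gamma\in L^*$.\\
$L^\nu$, $L_\nu$& the fixed lattice of $\nu$ and its orthogonal complement in $L$.\\
$\Out V$& $\Aut V/\Inn V$.\\
$X_{n,k}$& a simple Lie algebra of type $X_n$ at level $k$.
\end{tabular}}
\end{center}

\section{Preliminary}

From now on, \emph{holomorphic} means strongly regular, holomorphic and of central charge $24$. We follow the terminology of \cite{LS16}.

\subsection{Holomorphic VOAs}

\begin{proposition}[\cite{DM04,DM06}]\label{Prop:V1}
Let $V$ be holomorphic with $V_1\neq0$. Then either $V\cong V_\Lambda$, or $V_1$ is semisimple of dimension greater than $24$. In the second case $V_1$ generates a full subVOA, which is a tensor product of simple affine VOAs at positive integral levels.
\end{proposition}

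Suppose that $V_1$ is semisimple. The kernel of $\Aut V\to\Aut V_1$ is then finite, since $V$ is a finite sum of irreducible modules over this subVOA and the elements of the kernel fix a rational full subVOA. From Section 5 on we also use \cite[Theorem 1.1]{BLS23}. It states that this kernel lies in $\Inn V$, so that $\Out V$ acts faithfully on the Dynkin diagram, and it gives $\Out V$ as an abstract group. For a Niemeier lattice $L$ with Weyl group $W(L)$, we have $\Out V_L=O(L)/W(L)$.

Let $\nu\in O(L)$ have Frame shape $\prod d^{a_d}$, that is, characteristic polynomial $\prod(x^d-1)^{a_d}$. Let $\hat\nu$ be a standard lift and $\pi$ the projection onto the fixed space. For $h\in L^\nu\otimes\Q$, the irreducible $\hat\nu\sigma_h$-twisted module has lowest weight
\begin{equation}\label{Eq:rho}
\rho_\nu+\min_{\lambda\in\pi(L)+h}\frac{\langle\lambda|\lambda\rangle}2,\qquad \rho_\nu=1-\frac1{24}\sum_d\frac{a_d}d,
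\end{equation}
and $\rho_\nu>0$ for $\nu\ne1$ \cite{DL96,Li96,MS23}.

\begin{lemma}\label{Lem:pos}
Let $V$ be holomorphic with $V_1\neq0$, and let $g\neq1$ have finite order. Then the irreducible $g$-twisted module $V(g)$ has positive weights.
\end{lemma}
\begin{proof}
For $V_\Lambda$ this follows from \eqref{Eq:rho}. Otherwise $V(g)$ is a sum of integrable highest weight modules over a (twisted) affine Lie algebra \cite{Li96}. These are unitary \cite[Theorem 11.7]{Ka90}, and the Virasoro algebra acts by the Sugawara construction. Hence the weights are non-negative, and a vector $w$ of weight $0$ satisfies $L(-1)w=0$. Then $\frac d{dx}Y(v,x)w=L(-1)Y(v,x)w$. If $v$ is an eigenvector of $g$ with eigenvalue different from $1$, only non-integral powers of $x$ occur, and the lowest term shows that $Y(v,x)w=0$. Since $V$ is simple, $w=0$.
\end{proof}

\subsection{Simple current extensions and orbifolds}

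We call a strongly regular VOA $U$ \emph{pointed} if all its irreducible modules are simple currents and all except $U$ have positive weights. The following facts are proved in \cite[\S\S3--5]{EMS20}.

The irreducible modules of $U$ form an abelian group $R(U)$, on which the weight modulo $\Z$ is a non-degenerate quadratic form $\mathsf q$. The characters transform by the Weil representation of $R(U)$. For an isotropic subgroup $I$, the sum $U_I$ of the modules in $I$ has a unique structure of a simple current extension. It is pointed, and $R(U_I)=I^\perp/I$.

Let $V$ be as in Lemma \ref{Lem:pos}, and let $\sigma$ have order $n$. By \cite{Mi15,CM16,EMS20}, $U=V^\sigma$ is pointed, $|R(U)|=n^2$, and each irreducible $U$-module lies in some $V(\sigma^j)$. Moreover $V=U_I$, where $I=I^\perp$ is the cyclic group formed by the eigenspaces of $\sigma$. The \emph{orbifold of $V$ by $\sigma$} is $U_J$, where $J=J^\perp$ is isotropic and $I\cap J=0$. Such a $J$ exists exactly when $\sigma$ has type $0$, and it is then unique and cyclic.

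\begin{lemma}\label{Lem:C}
Let $\h\ne0$ be a Cartan subalgebra of $U_1$, where $U=V^\sigma$. The commutant $C$ of $\h$ in $U$ is pointed, and $C_1=0$. The commutant of $C$ is a lattice VOA $V_P$ with $P\otimes\C=\h$. We have $U=(C\otimes V_P)_A$ for an isotropic subgroup $A\subset R(C)\oplus P^*/P$ that meets both summands trivially.
\end{lemma}
\begin{proof}
By \cite{Ma14,CKLR19} (see also \cite[\S4]{HM23}), $C$ is strongly regular, its commutant is $V_P$, and $U$ is a simple current extension of $C\otimes V_P$ of the stated form. As $\h$ is self-centralizing, $C_1=0$.

Let $X$ be an irreducible $C$-module. Its monodromy defines a character of $A$. Since $A$ embeds in $P^*/P$, some $X\otimes V_{\lambda+P}$ induces an untwisted irreducible $U$-module. Induction preserves Frobenius--Perron dimensions, so $X$ is a simple current.

We have $X\otimes V_{\lambda+P}\subset V(\sigma^j)$ for some $j$. Li's $\Delta$-operator \cite{Li96} for $-\lambda$ turns $V(\sigma^j)$ into a module $V(g)$, with $g$ of finite order, that contains $X\otimes V_P$. By Lemma \ref{Lem:pos}, $X$ has positive weights unless $X\cong C$.
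\end{proof}

\section{Lorentzian lattices associated to automorphisms}

In this section we collect all orbifolds by elements of one coset of $\Inn V$ in a single lattice.

\subsection{Models and cusps}

A \emph{model} of rank $r\ge1$ is a triple $\M=(C,M,\phi)$ of the following kind:
\begin{itemize}
\item $C$ is a pointed VOA of central charge $24-r$ with $C_1=0$;
\item $M$ is an even lattice of signature $(r+1,1)$;
\item $\phi:M^*/M\to R(C)$ is an isomorphism with $\mathsf q(\phi(\gamma))\equiv-\langle\gamma|\gamma\rangle/2$.
\end{itemize}
We write $C^\gamma$ for the module $\phi(\gamma)$. A \emph{cusp} is a primitive isotropic vector $z\in M$. Define $n_z>0$ by $\langle z|M\rangle=n_z\Z$, and put $K_z=(M\cap z^\perp)/\Z z$. Then $K_z^*=(M^*\cap z^\perp)/\Z(z/n_z)$ and
\begin{equation}\label{Eq:det}
|\det M|=n_z^2\det K_z.
\end{equation}
Let $\bar\gamma\in K_z^*$ be the image of $\gamma$, and let $F(\bar\gamma)$ be the Fock module of that weight. Set
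$$V_z=\bigoplus_{\gamma\in(M^*\cap z^\perp)/\Z z}C^\gamma\otimes F(\bar\gamma).$$
This is the extension of $C\otimes V_{K_z}$ by the isotropic group $(M^*\cap z^\perp)/(M\cap z^\perp)$. That group has order $n_z\det K_z$, so $V_z$ is holomorphic by \eqref{Eq:det}. Let $S(\M)$ be the set of isomorphism classes of the VOAs $V_z$.

Let $z'$ be a cusp that is not proportional to $z$. We define $g_{z,z'}\in\Aut V_z$ to act on the summand $\gamma$ by $e(\langle\gamma|z'\rangle/\langle z|z'\rangle)$. The weights of $\h=K_z\otimes\C$ on $V_z$ form the lattice $K_z^*$, and the commutant of $\h$ is $\bigoplus_jC^{jz/n_z}$. Hence
\begin{equation}\label{Eq:Kn}
K_z=\{h\in\h\mid\sigma_h=1\},\qquad n_z=\text{the order of $g_{z,z'}$ on this commutant}.
\end{equation}

Put $H=M\cap(\Q z+\Q z')$ and $P=M\cap H^\perp$, and write $\gamma=\gamma_P+\gamma_H$. For $\xi\in H^*$ set
$$U^\xi=\bigoplus_{\gamma\in M^*/P,\ \gamma_H=\xi}C^\gamma\otimes V_{\gamma_P+P},\qquad U=U^0.$$

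\begin{lemma}\label{Lem:pair}
Let $n^2=|\det H|$.
\begin{enumerate}[{\rm(1)}]
\item $U$ is pointed, and $\xi\mapsto U^\xi$ is an isomorphism $H^*/H\to R(U)$ that reverses the quadratic forms. The space $P\otimes\C$ is a Cartan subalgebra of $U_1$, with commutant $C$ and double commutant $V_P$.
\item $V_z=\bigoplus_{j\in\Z_n}U^{jz/n}$, and $g_{z,z'}$ acts on $U^{jz/n}$ by $e(j/n)$. In particular $V_z^{g_{z,z'}}\cong U\cong V_{z'}^{g_{z',z}}$.
\item $V_{z'}$ is the orbifold of $V_z$ by a power of $g_{z,z'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\gamma\mapsto(\phi(\gamma),\gamma_P+P)$ embeds $M^*/(P\oplus H)$ into $R(C\otimes V_P)$, and $\mathsf q$ takes the value $-\langle\gamma_H|\gamma_H\rangle/2$ on the image of $\gamma$. Let $A$ be the image of $M^*\cap H^\perp$, and let $i=[M:P\oplus H]$. Then $A$ is isotropic of order $\det P/i$. The whole image has order $i|\det M|$, so it equals $A^\perp$. As $M^*\to H^*$ is onto, $A^\perp/A\cong H^*/H$. The last assertion holds because $C_1=0$ and $A$ meets both summands trivially.

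(2) A vector $\gamma\in M^*$ is orthogonal to $z$ exactly when $\gamma_H\in H^*\cap\Q z=\Z(z/n)$. So both sides are the same simple current extension of $C\otimes V_P$. If $\gamma_H=jz/n$, then $\langle\gamma|z'\rangle/\langle z|z'\rangle=j/n$.

(3) Let $I$ and $J$ be the subgroups of $R(U)$ generated by $z/n$ and $z'/n$, and put $k=|I\cap J|$. The fixed subVOA of $g_{z,z'}^k$ is $U_{I\cap J}$. In $R(U_{I\cap J})$, the images of $I$ and $J$ are self-dual and meet trivially.
\end{proof}

\subsection{The model of an outer class}

\begin{proposition}\label{Prop:model}
Let $V$ be holomorphic, let $\sigma$ have finite order, and let $\h\neq0$ be a Cartan subalgebra of $V_1^\sigma$. Up to isomorphism there is a unique model $\M(V,\sigma)$ with cusps $z,z'$ such that $(V_z,g_{z,z'},P\otimes\C)\cong(V,\sigma,\h)$. If $\sigma$ has type $0$, then $V_{z'}$ is the orbifold of $V$ by $\sigma$.
\end{proposition}
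\begin{proof}
Let $U=V^\sigma$ and $n=|\sigma|$, and take $C,P,A$ from Lemma \ref{Lem:C}. Let $a\in R(U)$ be the $e(1/n)$-eigenspace of $\sigma$. Choose $a'\in R(U)$ whose inner product with $a$ is $-1/n$. Let $H^*=\Z\xi_1\oplus\Z\xi_2$ with
$$\langle\xi_1|\xi_1\rangle=0,\qquad\langle\xi_1|\xi_2\rangle=1/n,\qquad\langle\xi_2|\xi_2\rangle/2\equiv-\mathsf q(a')\pmod\Z.$$
The map $\psi:H^*\to R(U)$ with $\xi_1\mapsto a$ and $\xi_2\mapsto a'$ is onto and reverses the quadratic forms. Its kernel lies in the dual lattice $H$ of $H^*$ and has index $n^2$ in $H^*$. Hence the kernel equals $H$, and $H$ is even. Put $z=n\xi_1$, and let $z'$ generate the other isotropic line of $H$.

Consider
$$\Gamma=\{(x,\lambda,\xi)\in R(C)\oplus P^*/P\oplus H^*/H\mid(x,\lambda)\in A^\perp,\ (x,\lambda)+A=\psi(\xi)\}.$$
This group is isotropic of order $|A^\perp|$, so it is self-dual. It meets each of the three summands trivially. Let $M\supset P\oplus H$ be the even lattice defined by $\Gamma\cap(P^*/P\oplus H^*/H)$. Then $P$ and $H$ are primitive in $M$. By self-duality, $\Gamma$ projects onto $R(C)$ and onto $M^*/(P\oplus H)$. So it is the graph of a surjection $\phi:M^*\to R(C)$ with kernel $M$. This is a model with $U^\xi=\psi(\xi)$, and Lemma \ref{Lem:pair} (2) gives the required isomorphism.

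Conversely, take any such model. By Lemma \ref{Lem:pair}, it is recovered as above from $H^*$ and the map $\xi\mapsto U^\xi$. The vector $\xi_1=z/n$ maps to $a$ and extends to a basis $\xi_1,\xi_2$ of $H^*$ with $\langle z|\xi_2\rangle=1$. Adding a multiple of $\xi_1$ to $\xi_2$, we may assume that $\xi_2$ maps to $a'$. Adding multiples of $z$, we can then change $\langle\xi_2|\xi_2\rangle/2$ by any integer. This proves uniqueness.

If $\sigma$ has type $0$, we take for $a'$ a generator of $J$ and let $\xi_2$ be isotropic. Then $z'=\pm n\xi_2$ and $V_{z'}=U_J$.
\end{proof}

\begin{proposition}\label{Prop:outer}
Up to conjugation by $\Inn V$, the automorphisms $g_{z,z''}$ of $V=V_z$ are exactly the elements of finite order in $\sigma\Inn V$. Hence $\M(V,\sigma)$ depends only on the conjugacy class of the image $\nu$ of $\sigma$ in $\Out V$.
\end{proposition}
\begin{proof}
Put $y=z'/\langle z|z'\rangle$. The rational isotropic vectors having inner product $1$ with $z$ are the vectors $y+h-\frac12\langle h|h\rangle z$ with $h\in P\otimes\Q$. The corresponding cusp $z''$ gives $g_{z,z''}=\sigma\sigma_h$.

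The group $\Inn V$ is connected reductive, and $\exp\h$ is a maximal torus of the centralizer of $\sigma$. So every element of finite order in $\sigma\Inn V$ is conjugate to one in $\sigma\exp\h$; apply \cite[IV.4.3]{BtD85} to a maximal compact subgroup of $\langle\sigma\rangle\Inn V$. By \eqref{Eq:Kn}, $\sigma\sigma_h$ has finite order exactly when $h\in P\otimes\Q$. The last assertion follows from the uniqueness in Proposition \ref{Prop:model}.
\end{proof}

We write $\M(V,\nu)$ for this model, and $\M_\mu=\M(V_\Lambda,\mu)$ for $\mu\in O(\Lambda)$ with $\Lambda^\mu\ne0$. Note that
\begin{equation}\label{Eq:S}
V\in S(\M)\iff\M\cong\M(V,\nu)\text{ for some }\nu\in\Out V.
\end{equation}

\section{Dimension formula and the Leech lattice VOA}

Let $\mathrm B(\theta)=\theta^2-\theta+\frac16$. For a linear map $g$ of finite order, put $b(g)=\sum\mathrm B(\theta)$, summed over its eigenvalues $e(\theta)$, $0\le\theta<1$, with multiplicities. For an automorphism of a VOA, $b(g)$ refers to the weight one space. If $g$ has Frame shape $\prod d^{a_d}$, then $b(g)=\frac16\sum a_d/d$.

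\begin{proposition}\label{Prop:dim}
Let $z,z'$ be non-proportional cusps and $m=|\langle z|z'\rangle|$. Then
$$\dim(V_{z'})_1\le24+6m\,b(g_{z,z'}).$$
\end{proposition}
\begin{proof}
We may assume that $\langle z|z'\rangle=-m$. Let $q=e(\tau)$. For $i,j\in\Z_m$, let $f_{i,j}$ be the character of $U^\xi$ for $\xi=(iz'+jz)/m$ if $\xi\in H^*$, and let $f_{i,j}=0$ otherwise. These functions have non-negative coefficients. They are induced from $H$ to its sublattice $\Z z+\Z z'$, so
$$f_{i,j}(\tau+1)=e(ij/m)f_{i,j}(\tau),\qquad f_{i,j}(-1/\tau)=\frac1m\sum_{k,l}e(-(il+jk)/m)f_{k,l}(\tau).$$
Thus $Z_{i,k}=\sum_je(jk/m)f_{i,j}$ satisfies $Z_{i,k}(\tau+1)=Z_{i,k+i}(\tau)$ and $Z_{i,k}(-1/\tau)=Z_{k,-i}(\tau)$.

Put $p_{i,k}=(2\pi\sqrt{-1})^{-2}\wp((i\tau+k)/m;\tau)$ for $(i,k)\ne(0,0)$, and $p_{0,0}=0$. These functions obey the same rules in weight $2$. So $\sum p_{i,k}Z_{i,k}$ is a weakly holomorphic modular form of weight $2$ for $SL_2(\Z)$, and its constant term is $0$. The expansion of $\wp$ reads
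$$p_{i,k}=\frac{E_2}{12}-\delta_{i,0}c_k+\sum_{\pm}\ \sum_{\substack{x,y>0\\ x\equiv\pm i\ (m)}}y\,e(\pm ky/m)\,q^{xy/m}.$$
Here $E_2=1-24q-\cdots$, $c_0=\frac1{12}$, and $c_k=\frac14\sin^{-2}(\pi k/m)$ for $k\neq0$. For $0\le j<m$ we have $\sum_kc_ke(jk/m)=\frac{m^2}2\mathrm B(j/m)$. Therefore
$$\sum p_{i,k}Z_{i,k}=\frac m{12}E_2\sum_if_{i,0}-\frac{m^2}2\sum_j\mathrm B(j/m)f_{0,j}+m\sum_{x,y>0}y\,(f_{x,-y}+f_{-x,y})\,q^{xy/m}.$$
By Lemma \ref{Lem:pair}, $\sum_if_{i,0}$ is the character of $V_{z'}$, and $f_{0,j}$ is the character of the $e(j/m)$-eigenspace of $g_{z,z'}$. The constant terms of the three summands are thus $\frac m{12}(\dim(V_{z'})_1-24)$, $-\frac{m^2}2b(g_{z,z'})$ and a non-negative number.
\end{proof}

\begin{lemma}\label{Lem:strange}
Every component of the automorphism group of a semisimple Lie algebra $\mathfrak g$ contains an element $g$ of finite order with $b(g)=0$.
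\end{lemma}
\begin{proof}
Let $\mathfrak g$ be simple, and let $g$ have order $m$ and type $(s_0,\dots,s_l;k)$ in the sense of \cite[\S8.6]{Ka90}. Let $\alpha_0,\dots,\alpha_l$ be the simple roots of the associated affine algebra, and define $\gamma_s$ by $(\gamma_s|\alpha_i)=ks_i/m$ for $i\geq1$. The very strange formula \cite[(12.3.6)]{Ka90} says that $b(g)$ is a positive multiple of $|\bar\rho-h^\vee\gamma_s|^2$. This vanishes when $s_i$ is proportional to $(\alpha_i|\alpha_i)$, and such a $g$ exists in every component.

In general we may assume that the component permutes $s$ simple ideals cyclically. Choose $g$ in it so that $g^s$ acts on one ideal as an automorphism $g_1$ with $b(g_1)=0$. The eigenvalues of $g$ are the $s$-th roots of those of $g_1$. Since $\sum_{j=0}^{s-1}\mathrm B((\theta+j)/s)=\mathrm B(\theta)/s$, we get $b(g)=0$.
\end{proof}

\begin{theorem}\label{Thm:type}
Every model $\M(V,\nu)$ is isomorphic to $\M_\mu$ for some $\mu\in O(\Lambda)$. If $V_1$ is semisimple, then the Frame shape $\prod d^{a_d}$ of any such $\mu$ satisfies $\sum a_d/d>0$.
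\end{theorem}
\begin{proof}
We may assume that $V=V_z$ has semisimple $V_1$. By Lemma \ref{Lem:strange} and Proposition \ref{Prop:outer}, there is a cusp $z'$ with $b(g_{z,z'})=0$. Proposition \ref{Prop:dim} gives $0<\dim(V_{z'})_1\le24$. So $V_{z'}\cong V_\Lambda$ by Proposition \ref{Prop:V1}, and the model is $\M(V_\Lambda,g_{z',z})$.

Now let $z'$ be any cusp with $V_{z'}\cong V_\Lambda$ such that $g_{z',z}$ lies over $\mu$. Exchanging $z$ and $z'$ in Proposition \ref{Prop:dim} gives $24<\dim V_1\le24+m\sum a_d/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Leech}]
Take $g=g_{z,z'}$ and $g'=g_{z',z}$ as above. Lemma \ref{Lem:pair} (2) gives (1). By Lemma \ref{Lem:pair} (1), the commutant in (2) is the VOA $C$ of the model. Computed in $V_\Lambda^{g'}$, it is $V_{\Lambda_\mu}^{\hat\mu}$.
\end{proof}

We call such a $\mu$, or its Frame shape, a \emph{type} of $\nu$.

\section{Invariants of outer classes}

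In this section we compute invariants of $M$ from its cusps. By Witt's theorem, the quadratic space $K_z\otimes\Q$ does not depend on $z$. We denote the square-free part of its determinant by $\delta$.

\subsection{Lattice VOAs}

\begin{lemma}\label{Lem:lattice}
Let $L$ be a Niemeier lattice, possibly $\Lambda$. Let $\nu\in O(L)$ preserve a set of simple roots, with $L^\nu\ne0$ and Frame shape $\prod d^{a_d}$. Let $N(\nu)$ be the denominator of $\rho_\nu$, and let $M$ be the lattice of $\M(V_L,\nu)$.
\begin{enumerate}[{\rm(1)}]
\item $|\det M|$ divides $|\nu|^2\prod d^{a_d}$, and the quotient is a square.
\item The level of $M$ is a multiple of $N(\nu)$ and divides $\operatorname{lcm}(N(\nu),|\hat\nu|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
No root is orthogonal to $L^\nu$, so $L^\nu\otimes\C$ is a Cartan subalgebra of $(V_L^{\hat\nu})_1$, and $K_z=P=L^\nu$. For $\alpha\in L$, the automorphism $\hat\nu^{|\nu|}$ multiplies $e^\alpha$ by $e(|\nu|\langle\pi\alpha|\pi\alpha\rangle/2)$ \cite[\S4]{ELMS21}. Hence $\hat\nu$ has order $|\nu|$ on $V_{L_\nu}$, and the level of $L^\nu=\pi(L)^*$ divides $|\hat\nu|$.

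(1) By \eqref{Eq:det} and \eqref{Eq:Kn}, $|\det M|=|\nu|^2\det L^\nu$. Since $(1-\nu)L_\nu^*=(1-\nu)L$, we have $\prod d^{a_d}=\det L^\nu\cdot[L_\nu:(1-\nu)L]$. The last index is a square, because the quotient group carries a non-degenerate alternating form \cite[\S6]{Le85}.

(2) The lowest weight space of $V_L(\hat\nu)$ has weight $0$ for $L^\nu$, so some $C^\gamma$ has lowest weight $\rho_\nu$. For the upper bound we use $M^*\subset P^*\oplus H^*$. By the proof of Proposition \ref{Prop:model}, the values of the quadratic form on $H^*$ lie in $\Z\rho_\nu+\Z/|\hat\nu|$.
\end{proof}

The group $O(\Lambda)$ has $42$ classes with fixed space of dimension $r\ge4$, and they have distinct Frame shapes; see the table in \cite{CHVZ18}. Those with $\sum a_d/d>0$ are listed in Table \ref{T:Co}. The number $r$ is always even, as $O(\Lambda)\subset SO(24)$. We have $|\hat\mu|=2|\mu|$ if a power of $\mu$ has shape $2^{12}$, and $|\hat\mu|=|\mu|$ otherwise. In every case of the table $|\hat\mu|$ divides $N=N(\mu)$. So $N$ is the level of the lattice of $\M_\mu$.

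{\small
\begin{longtable}{|c|p{12.6cm}|}
\caption{Frame shapes with $r\ge4$ and $\sum a_d/d>0$, followed by $(N,\delta)$}\label{T:Co}\\ \hline
$r$&Shapes\\ \hline\hline
$24$&\T A $(1,1)$\\ \hline
$16$&\T B $(2,1)$\\ \hline
$12$&\T C $(3,1)$;\ \ \T D $(4,1)$\\ \hline
$10$&\T E $(4,1)$\\ \hline
$8$&\T F $(5,1)$;\ \ \T G $(6,1)$;\ \ \T O $(8,1)$;\ \ \T X $(9,1)$;\ \ $1^82^{-8}4^8$ $(4,1)$\\ \hline
$6$&\T H $(7,7)$;\ \ \T I $(8,2)$;\ \ \T J $(12,3)$;\ \ \T Y $(16,1)$;\ \ $1^42^13^{-4}6^5$ and $1^52^{-4}3^16^4$ $(6,3)$\\ \hline
$4$&\T K $(20,1)$;\ \ \T Z $(36,1)$;\ \ $4^28^2$ $(32,1)$;\ \ $2^14^16^112^1$ $(24,1)$;\ \ $2^44^{-4}8^4$ $(16,1)$;\ \ $1^13^15^115^1$ $(15,1)$;\ \ $1^12^17^114^1$ $(14,1)$;\ \ $1^22^{-2}3^24^26^{-2}12^2$ $(12,1)$;\ \ $1^12^23^14^{-2}12^2$ and $1^23^{-2}4^16^212^1$ $(12,3)$;\ \ $1^211^2$ $(11,1)$;\ \ $1^22^15^{-2}10^3$ and $1^32^{-2}5^110^2$ $(10,5)$;\ \ $1^33^{-2}9^3$ $(9,1)$;\ \ $1^42^{-2}4^{-2}8^4$ $(8,1)$\\ \hline
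\end{longtable}}

\subsection{Semisimple weight one spaces}

Let $V_1$ be semisimple. Let $Q\subset\tilde Q$ be its coroot and coweight lattices, with the form $\langle\cdot|\cdot\rangle$. For a simple root $\alpha$ put $d_\alpha=2/\langle\alpha|\alpha\rangle$. In an ideal of level $k$, this is $k$ for a long root and $2k$ or $3k$ for a short root.

Let $\nu\in\Out V$, and let $s_\alpha$ be the length of the $\nu$-orbit of $\alpha$. Put $\ell_\alpha=2s_\alpha d_\alpha$ if this orbit contains two adjacent nodes, and $\ell_\alpha=s_\alpha d_\alpha$ otherwise. We define
$$r=\operatorname{rank}Q^\nu,\qquad\ell=\operatorname{lcm}_\alpha\ell_\alpha.$$

\begin{lemma}\label{Lem:inv}
The model $\M(V,\nu)$ has rank $r$, and the level of $M$ is a multiple of $\ell$. At the cusp $z$ with $V_z=V$ we have $Q^\nu\subset K_z\subset\tilde Q^\nu$. The number $n_z$ is a multiple of $|\nu|$ with the same prime divisors.
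\end{lemma}
\begin{proof}
Choose a representative $\sigma$ that acts on $V_1$ as a diagram automorphism. It has finite order. Passing to a power, we may assume that $|\sigma|$ and $|\nu|$ have the same prime divisors. Then $\h=Q^\nu\otimes\C$ is a Cartan subalgebra of $V_1^\sigma$.

Since $V$ is integrable, $\sigma_h=1$ for $h\in Q$. Conversely, $\sigma_h=1$ forces $h\in\tilde Q$. So \eqref{Eq:Kn} gives the inclusions. The commutant of $\h$ contains the orthogonal complement of $\h$ in $Q\otimes\C$. Hence $|\nu|$ divides $n_z$, and $n_z$ divides $|\sigma|$. Finally, the projection of $\alpha$ to $\h$ lies in $K_z^*$ and has norm $2/\ell_\alpha$.
\end{proof}

Together with Theorem \ref{Thm:type}, this gives the following rule.
\begin{enumerate}
\item[($*$)] The number $r$ is even. If $r\ge4$, then every type of $\nu$ is an entry of Table \ref{T:Co} with the same $r$ and $\delta$, and with $\ell\mid N$.
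\end{enumerate}

The space $Q^\nu\otimes\Q$ is easy to write down. A cycle of $s$ ideals of level $k$ contributes $Q_0(sk)$, where $Q_0$ is the fixed space of $\nu^s$ on one ideal at level $1$. If $\nu^s$ acts trivially, then $Q_0$ is the root lattice for types $A$, $D$, $E$. It is $\langle1\rangle^n$, $\langle2\rangle^n$, $\langle1\rangle^4$, $A_2$ for $B_n$, $C_n$, $F_4$, $G_2$, respectively. For an involution of $A_n$, $D_n$, $E_6$ it is $\langle2\rangle^{\lceil n/2\rceil}$, $\langle1\rangle^{n-1}$, $\langle1\rangle^4$, respectively. For triality it is $A_2\cong\langle2,6\rangle$.

\section{Identification of the types}

In this section we prove the following.

\begin{proposition}\label{Prop:letters}
Let $\mu$ be one of the fifteen named shapes. Then $S(\M_\mu)$ consists of the VOAs whose word contains $\mu$. The first letter of $V$ is a type of $1\in\Out V$.
\end{proposition}

By \eqref{Eq:S}, we have to decide which letters occur as types of elements of $\Out V$. For $V_\Lambda$ they all do.

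\subsection{Lattice VOAs}\label{Sec:lat}

The Frame shapes of the groups $O(L)/W(L)$ for the $23$ Niemeier lattices with roots are tabulated in \cite{CDH14}; see also \cite{CHVZ18}. The named shapes that occur for $L$ are those in its word in Table \ref{T:main}. The other shapes have $r=2$ or belong to the list
$$4^28^2,\quad2^14^16^112^1,\quad1^211^2,\quad1^12^17^114^1,\quad1^13^15^115^1.$$
They occur only for the root systems $A_1^{24}$, $A_2^{12}$, $A_3^8$, $A_4^6$, $D_4^6$ and $E_6^4$. For $E_6^4$ the only one is $4^28^2$.

Let $\nu$ have $r\ge4$. By Lemma \ref{Lem:lattice}, a type of $\nu$ has the same $r$ and $\delta$ as the shape of $\nu$, and its level is a multiple of $N(\nu)$. In each case Table \ref{T:Co} has only one such entry, namely the shape of $\nu$ itself. This proves Proposition \ref{Prop:letters} for lattice VOAs.

\subsection{The action on the Dynkin diagram}

Now let $V$ be one of the other $46$ VOAs. For $\nu=1$, the triple $(r,\ell,\delta)$ equals the triple $(r,N,\delta)$ of the first letter, and $(*)$ admits no other type.

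Table \ref{T:out} lists all $V$ with $\Out V\ne1$, the groups being taken from \cite[Table 1]{BLS23}. We describe an element by its cycles on the simple ideals. A cycle of length $s$ is written $s$, $\bar s$ or $\tilde s$ according as $\nu^s$ acts on the diagram of one ideal with order $1$, $2$ or $3$. Vertical lines separate non-isomorphic ideals. An ideal that occurs once and has no diagram symmetry is omitted.

{\small
\begin{longtable}{|l|l|p{9cm}|}
\caption{Non-identity elements of $\Out V$, with their types or with $[r,\ell,\delta]$}\label{T:out}\\ \hline
$V_1$&$\Out V$&Elements\\ \hline\hline
$A_{1,2}^{16}$&$AGL_4(2)$&$1^82^4$ \T D;\ $1^42^6$ \T E;\ $1^43^4$ \T G;\ $1^22\,4^3$ \T I;\ $1^22\,3^26$ \T J;\ $1^42^24^2$ \T O;\ $2^44^2$ \T Y;\ $2^8$ $[8,4,1]$;\ $1\,3^5$ $[6,6,3]$;\ $4^4$ $[4,8,1]$;\ $1\,5^3$ $[4,10,5]$;\ $1\,3\,6^2$ $[4,12,3]$;\ $2^26^2$ $[4,12,1]$;\ $1^27^2$ $[4,14,1]$;\ others with $r=2$\\ \hline
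$A_{3,2}^4A_{1,1}^4$&$W(D_4)$&$(1^2\bar1^2|2^2)$, $(\bar1^4|1^4)$, $(2\,1^2|2\,1^2)$ \T D;\ $(2\,\bar1^2|2\,1^2)$, $(2^2|1^4)$ \T E;\ $(3\,1|3\,1)$ \T G;\ $(4|2\,1^2)$ \T I;\ $(\bar3\,\bar1|3\,1)$ \T J;\ $(\bar2\,\bar1\,1|4)$ \T O;\ $(\bar2^2|2^2)$ \T Y;\ $(2^2|2^2)$ $[8,4,1]$;\ $(4|4)$ $[4,8,1]$\\ \hline
$D_{4,2}^2C_{2,1}^4$&$\Z_2\times S_4$&$(\bar1^2|2\,1^2)$, $(1^2|2^2)$, $(2|1^4)$ \T D;\ $(2|2\,1^2)$ \T E;\ $(\tilde1^2|3\,1)$ \T G;\ $(\tilde2|3\,1)$ \T J;\ $(\bar1^2|4)$ \T O;\ $(2|4)$ \T Y;\ $(2|2^2)$ $[8,4,1]$\\ \hline
$A_{5,2}^2C_{2,1}A_{2,1}^2$&$Dih_8$&$(\bar1\,1|2)$ \T D;\ $(\bar1^2|\bar1^2)$, $(2|\bar1\,1)$ \T E;\ $(\bar2|\bar2)$ \T I\\ \hline
$D_{5,2}^2A_{3,1}^2$&$Dih_8$&$(\bar1\,1|2)$, $(\bar1^2|\bar1^2)$ \T D;\ $(2|\bar1\,1)$ \T E;\ $(\bar2|\bar2)$ \T Y\\ \hline
$A_{7,2}C_{3,1}^2A_{3,1}$&$\Z_2^2$&$(\bar1|1^2|\bar1)$, $(1|2|\bar1)$ \T D;\ $(\bar1|2|1)$ \T E\\ \hline
$C_{4,1}^4$&$S_4$&$2\,1^2$ \T D;\ $3\,1$ \T G;\ $2^2$ $\T O^\dagger$;\ $4$ $[4,8,1]$\\ \hline
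$D_{6,2}C_{4,1}B_{3,1}^2$&$\Z_2$&$(\bar1|2)$ \T D\\
$E_{6,2}C_{5,1}A_{5,1}$&$\Z_2$&$(\bar1|\bar1)$ \T D\\
$D_{8,2}B_{4,1}^2$&$\Z_2$&$(1|2)$ \T D\\
$D_{9,2}A_{7,1}$&$\Z_2$&$(\bar1|\bar1)$ \T D\\
$C_{8,1}F_{4,1}^2$&$\Z_2$&$2$ \T D\\
$A_{9,2}A_{4,1}B_{3,1}$&$\Z_2$&$(\bar1|\bar1)$ \T E\\
$C_{6,1}^2B_{4,1}$&$\Z_2$&$2$ \T E\\ \hline\hline
$A_{2,3}^6$&$S_6$&$2^21^2$ \T G;\ $2\,\bar1^4$ \T J;\ $3\,1^3$ \T X;\ $\bar3\,2\,\bar1$ \T Z;\ $2^3$ $[6,6,3]$;\ $3^2$ $[4,9,1]$;\ $4\,\bar1^2$ $[4,12,3]$;\ $4\,2$ $[4,12,1]$;\ $5\,1$ $[4,15,1]$;\ $6$ with $r=2$\\ \hline
$A_{5,3}D_{4,3}A_{1,1}^3$&$S_3$&$(\bar1|\bar1|2\,1)$ \T G;\ $(1|\tilde1|3)$ \T X\\
$E_{6,3}G_{2,1}^3$&$S_3$&$(\bar1|2\,1)$ \T G;\ $(1|3)$ \T X\\
$A_{8,3}A_{2,1}^2$&$\Z_2$&$(\bar1|2)$ \T J\\ \hline\hline
$A_{1,4}^{12}$&$M_{12}$&$1^33^3$ \T J;\ $1^25^2$ \T K;\ $1^42^4$ \T O;\ $2^6$, $1^44^2$ \T Y;\ $3^4$ $\T Z^\dagger$;\ $2^24^2$ $[4,16,1]$;\ $1\,2\,3\,6$ $[4,24,1]$;\ $1^22\,8$ $[4,32,1]$;\ others with $r=2$\\ \hline
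$B_{2,2}^6$&$S_5$&$1\,5$ \T K;\ $1^22^2$ \T O;\ $2^3$, $1^24$ \T Y;\ $3^2$ $\T Z^\dagger$;\ $6$ with $r=2$\\
$B_{3,2}^4$&$Alt_4$&$3\,1$ \T J;\ $2^2$ \T Y\\
$B_{4,2}^3$&$S_3$&$2\,1$ \T O;\ $3$ $\T Z^\dagger$\\
$B_{6,2}^2$&$\Z_2$&$2$ \T Y\\ \hline
$D_{4,4}A_{2,2}^4$&$2.S_4$&$(\tilde1|3\,1)$ \T J;\ $(1|\bar1^4)$, $(\bar1|2\,1\,\bar1)$ \T O;\ $(1|\bar2^2)$ \T Y;\ $(\tilde1|\bar3\,\bar1)$ $[4,24,1]$;\ $(\bar1|\bar4)$ $[4,32,1]$\\ \hline
$C_{4,2}A_{4,2}^2$&$\Z_4$&$\bar1^2$ \T O;\ $\bar2$ \T Y\\
$A_{8,2}F_{4,2}$&$\Z_2$&$\bar1$ \T O\\ \hline\hline
$A_{3,4}^3A_{1,2}$&$\Z_2^2{:}S_3$&$2\,\bar1$ \T I;\ $1\,\bar1^2$ \T O;\ $\bar2\,1$ \T Y;\ $3$ $[4,12,3]$\\
$A_{7,4}A_{1,1}^3$&$\Z_2$&$(\bar1|2\,1)$ \T I\\
$D_{5,4}C_{3,2}A_{1,1}^2$&$\Z_2$&$(\bar1|2)$ \T O\\ \hline\hline
$A_{4,5}^2$&$\Z_2^2$&$\bar1^2$ \T K;\ $2$ $[4,10,5]$\\
$A_{5,6}C_{2,3}A_{1,2}$&$\Z_2$&$\bar1$ \T J\\
$D_{4,12}A_{2,6}$&$S_3$&$(\tilde1|1)$ \T Z;\ $(\bar1|\bar1)$ $[4,24,1]$\\ \hline
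\end{longtable}}

The embedding of $\Out V$ into the symmetry group of the diagram is not given in \cite{BLS23}. It is forced by $(*)$.

\begin{lemma}\label{Lem:action}
The non-identity elements of $\Out V$ act as in Table \ref{T:out}.
\end{lemma}
\begin{proof}
By $(*)$, a non-identity element has $r\le12$ in genus \T B. In the other genera it has $r\le8$. Indeed, $r=10$ requires $\ell\mid4$ and $\delta=1$, while the only diagram symmetry with $r=10$ and $\ell\mid4$ is $(1|2\,1^2)$ on $D_{4,4}A_{2,2}^4$, with $\delta=3$.

For $A_{1,2}^{16}$, $C_{4,1}^4$, $A_{1,4}^{12}$ and $B_{3,2}^4$, the group has only its natural faithful actions of the given degree. For $B_{2,2}^6$ the action is transitive, since a transposition of two ideals has $r=10$. For $A_{3,4}^3A_{1,2}$, the symmetries with even $r$ form the rotation subgroup of $W(B_3)$, which has order $24$. For the groups of order at most $6$, inspection shows that $(*)$ leaves one subgroup up to conjugacy. Six cases remain.

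$A_{3,2}^4A_{1,1}^4$. The action on $A_3^4$ is faithful, because $r\le12$. So $\Out V$ has index $2$ in $W(B_4)$. Of the three such subgroups, one contains $\bar1\,1^3$, which gives $r\ge13$, and one has elements of order $8$. So $\Out V$ is the standard $W(D_4)$. By $(*)$, the reflections act on $A_1^4$ as transpositions, and $1^2\bar1^2$ acts as $2^2$. With the Coxeter relations, this determines the action up to conjugacy.

$D_{4,2}^2C_{2,1}^4$. A non-identity element fixing all ideals has $r>12$ or $(r,\ell)=(12,6)$. So $\Out V$ acts on the ideals as $S_2\times S_4$. By $(*)$, a transposition in $S_4$ acts as $\bar1^2$ on $D_4^2$, and a $3$-cycle acts as $\tilde1^2$. So $S_4$ acts on each $D_4$ through $S_3$, and the central involution exchanges the two copies.

$A_{5,2}^2C_{2,1}A_{2,1}^2$ and $D_{5,2}^2A_{3,1}^2$. An involution that is trivial on the first pair of ideals has $r\ge13$. So the action on that pair is faithful. By $(*)$, the element $\bar1\,1$ acts on the second pair as $2$; the alternative $\bar1^2$ on $A_2^2$ has $r=12$ and $\delta=3$. By parity, the element $2$ acts on the second pair as $\bar1\,1$, or as $2$ on $A_3^2$. The last possibility would give the central element $r=14$.

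$A_{2,3}^6$. The group $S_6$ is a complement to the base group in $\Z_2\wr S_6$. There are two classes of complements, since $H^1(S_6,\mathbb F_2^6)=\operatorname{Hom}(S_5,\mathbb F_2)$. The untwisted one contains $2\,1^4$, with $r=10$. So the odd permutations also act by the involution on all six diagrams.

$D_{4,4}A_{2,2}^4$. The identity has type \T D, so the lattice $K_z$ of $\M(V,1)$ has determinant prime to $3$. The $3$-part of $K_z/Q$ is therefore the tetracode. As $r\le8$, the group $\Out V$ acts faithfully on $A_2^4$, so it is the full monomial group $GL_2(3)$ of this code. The element $(1|3\,1)$ has $(r,\ell)=(8,12)$, which $(*)$ excludes. Hence $GL_2(3)$ acts on $D_4$ through $S_3$.
\end{proof}

\subsection{The types}

\begin{proof}[End of the proof of Proposition \ref{Prop:letters}]
For an element of Table \ref{T:out} with a letter and no dagger, that letter is the only entry of Table \ref{T:Co} allowed by $(*)$. For those with a dagger we use determinants.

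Take $2^2$ on $C_{4,1}^4$, where $(*)$ allows \T O and $1^82^{-8}4^8$. Here $Q^\nu\cong\langle4\rangle^8$ and $[\tilde Q^\nu:Q^\nu]=4$. By Lemma \ref{Lem:inv} and \eqref{Eq:det}, $|\det M|\ge2^2\cdot2^{12}$. For $1^82^{-8}4^8$, Lemma \ref{Lem:lattice} gives $|\det M|\le2^{12}$. So the type is \T O.

The three elements marked $\T Z^\dagger$ have $r=4$ and $\ell=12$. In each case $3^4$ divides $\det Q^\nu$, and $[\tilde Q:Q]$ is a power of $2$. Hence $3^6$ divides $\det M$. By Lemma \ref{Lem:lattice} (1), \T Z is the only entry with $r=4$ and $12\mid N$ for which this is possible.

It remains to see that the elements without a letter contribute no further letter. Those with $[8,4,1]$ could only have the letter \T O, and those with $[6,6,3]$ only \T J. The VOAs concerned have these letters already. For $r=4$, the rule $(*)$ excludes \T K in all cases. It allows \T Z only for $A_{2,3}^6$, which has this letter, and for $2^26^2$ on $A_{1,2}^{16}$. The last element has $Q^\nu\otimes\Q\cong\langle2,2,6,6\rangle$, which is anisotropic over $\Q_3$. The space of \T Z, computed from $6^4$ on $A_{1,1}^{24}$, is $\langle12\rangle^4$, which is isotropic over $\Q_3$. So this element does not have type \T Z.
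\end{proof}

\section{Proof of the main theorem}

We first show that the unnamed shapes give no further pairs.

\begin{proposition}\label{Prop:nomore}
If $V,W\in S(\M_\mu)$ for some $\mu\in O(\Lambda)$, then the words of $V$ and $W$ have a common letter.
\end{proposition}
\begin{proof}
By Proposition \ref{Prop:letters}, we may assume that $\mu$ is unnamed and that neither VOA is $V_\Lambda$. By \eqref{Eq:S}, each of $V$ and $W$ has an outer automorphism of type $\mu$. This is an element without a letter in \S\ref{Sec:lat} or in Table \ref{T:out}.

If $r\ge6$, such elements occur only for $A_{1,2}^{16}$, $A_{3,2}^4A_{1,1}^4$, $D_{4,2}^2C_{2,1}^4$ and $A_{2,3}^6$. All four have the letter \T G.

If $r\le4$, they occur only for the twelve VOAs
\begin{gather*}
A_{1,1}^{24},\ A_{2,1}^{12},\ A_{3,1}^8,\ D_{4,1}^6,\ E_{6,1}^4,\ A_{1,2}^{16},\\
A_{3,2}^4A_{1,1}^4,\ C_{4,1}^4,\ A_{1,4}^{12},\ B_{2,2}^6,\ D_{4,4}A_{2,2}^4,\ A_{3,4}^3A_{1,2},
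\end{gather*}
which all have the letter \T O, and for $A_{4,1}^6$, $A_{2,3}^6$, $A_{4,5}^2$ and $D_{4,12}A_{2,6}$. By Table \ref{T:main}, a pair among these sixteen with no common letter falls under one of the three cases below. In each case $r=4$.

(a) One of the two is $A_{4,5}^2$. Then $\delta=5$, and the quadratic space is $A_4(10)\cong\langle2,5,15,30\rangle$. The only other element with $r=4$ and $\delta=5$ is $1\,5^3$ on $A_{1,2}^{16}$, with space $\langle1,5,5,5\rangle$. These spaces are not isometric over $\Q_5$, since $2$ is not a square modulo $5$.

(b) One is $A_{3,4}^3A_{1,2}$, and the other is $A_{2,3}^6$ or $D_{4,12}A_{2,6}$. The first has $\delta=3$ and space $\langle1,3,3,3\rangle$. The only element of the other two with $r=4$ and $\delta=3$ is $4\,\bar1^2$ on $A_{2,3}^6$, with space $\langle2,6,6,6\rangle$. These spaces are not isometric over $\Q_3$.

(c) One is $D_{4,12}A_{2,6}$, and the other is $E_{6,1}^4$ or $C_{4,1}^4$. For the first, $3$ divides the level of $M$ and hence $\det M$. For the other two, $|\det M|$ is a power of $2$ by Lemmas \ref{Lem:lattice} and \ref{Lem:inv}.

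So none of these cases occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
(1) Suppose that $W$ is the orbifold of $V$ by an inner automorphism. Then $W\in S(\M(V,1))$ by Propositions \ref{Prop:model} and \ref{Prop:outer}. Conversely, let $V=V_z$ and $W=V_{z'}$ in $\M(V,1)$. Then $g_{z,z'}$ is inner by Proposition \ref{Prop:outer}, and $W$ is the orbifold by a power of it by Lemma \ref{Lem:pair} (3). The criterion now follows from Proposition \ref{Prop:letters}.

The genera $\T A,\dots,\T K$ have $24,17,6,9,5,2,2,1,1,2,1$ members. The corresponding letters occur in $24,35,15,33,21,7,16,4,10,15,8$ words. So the number of ordered pairs is
$$552+578+84+288+100+12+30+3+9+28+7=1691.$$

(2) If the words share the letter $\mu$, then $V,W\in S(\M_\mu)$, and Lemma \ref{Lem:pair} (3) applies. Conversely, let $W$ be the orbifold of $V$ by $\sigma$, so that $V^\sigma$ is also the fixed subVOA of an automorphism of $W$. At least one of $V_1$ and $W_1$ is semisimple, and an automorphism of finite order of a semisimple Lie algebra has non-zero fixed points. Hence $V_1^\sigma\ne0$. By Proposition \ref{Prop:model} and Theorem \ref{Thm:type}, $V,W\in S(\M_\mu)$ for some $\mu$. Proposition \ref{Prop:nomore} gives a common letter.

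In Table \ref{T:main}, a common letter exists for $276$ pairs of lattice VOAs, for $635$ pairs with exactly one lattice VOA, and for $435$ other pairs. The total is $1346$.
\end{proof}

\begin{remark}
Let $V$ be holomorphic with $V_1=0$. By the fixed point argument above, a cyclic orbifold of $V$ with non-zero weight one space is $V_\Lambda$. For the moonshine VOA this orbifold exists \cite{FLM88}. So exactly $1347$ pairs among the $71$ known holomorphic VOAs are related by a cyclic orbifold construction.
\end{remark}

\end{document}
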